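\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\accel}{\mathit{accel}}
\newcommand{\mf}{\mathit{mf}}
\newcommand{\lp}[1]{\langle #1,\vec{a}\rangle}
\newcommand{\run}[1]{\vec{x}\longrightarrow^n_{\lp{#1}}\vec{x}'}
\newcommand{\prob}[3]{\llbracket #1 \mid #2 \mid #3 \mid \vec{a}\rrbracket}
\newcommand{\While}[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2}

\title{A Short Correctness Proof for\\ Modular Loop Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Correctness Proof for Modular Loop Acceleration}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Frohn's acceleration calculus summarizes a loop by treating the clauses of its
guard one after another, possibly with different techniques. Its correctness
has been proved by showing that every step preserves two invariants. We give a
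direct proof that needs neither invariant: fix a run and inspect the first step
whose clauses the run violates. The five techniques that instantiate the
calculus admit equally short proofs. In particular, for acceleration via
eventual decrease, whose original proof is the longest, it suffices to inspect
the last minimum of a finite sequence. All results are obtained with their
original hypotheses, including exactness and disjunctive guards.
\end{abstract}

\section{Introduction}\label{sec:intro}

Loop acceleration describes $n$ iterations of a loop by one quantifier-free
formula, so that a program analysis can pass over the loop in a single step.
Once a closed form for the loop body is available, the remaining task is to
express that the guard is true before each of the $n$ iterations.
Frohn~\cite{tacas20} introduced a calculus that solves this task piecewise. Each
step treats some clauses of the guard and may rely on the clauses treated
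earlier. His main theorem states that the resulting formula under-approximates
the loop, and that it is equivalent to the loop if all steps are exact.

The proofs of this theorem in \cite{tacas20} and in the journal version
\cite{sttt22} attach two invariants to the intermediate stages of a derivation,
establish a preservation lemma for them, and iterate it. To apply the theorem,
one also needs sound techniques for the individual steps. Most of the proof
effort in \cite{tacas20} goes into five such techniques, which take six further
inductions.

In this paper, we fix the initial state and the number of iterations at the
outset. Then only a finite sequence of states is left to reason about, and each
soundness claim is settled by looking at one extremal position. The results are
those of \cite{tacas20}, and our contribution is their proofs, which use no
earlier result.

Sec.~\ref{sec:prelim} fixes the notation, and Sec.~\ref{sec:calculus} proves the
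main theorem. The techniques based on monotonicity and metering functions follow
in Sec.~\ref{sec:cond}, and those based on eventual monotonicity in
Sec.~\ref{sec:eventual}. We compare with earlier proofs in
Sec.~\ref{sec:related} and conclude in Sec.~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{tacas20}. The pair $\lp{\phi}$ stands for the loop
\[
  \While{\phi}{\vec{x}\leftarrow\vec{a}(\vec{x})}
\]
with update $\vec{a}:\ZZ^d\to\ZZ^d$ and guard $\phi$. A \emph{guard} is a
propositional formula over inequations $e(\vec{x})>0$, where $e$ is an
arithmetic expression. Formulas are in CNF and are also read as sets of clauses,
so $\cup$ is conjunction and $\top$ is the empty set. We write
$\vec{x}\longrightarrow_{\lp{\phi}}\vec{x}'$ if $\phi(\vec{x})$ and
$\vec{x}'=\vec{a}(\vec{x})$. As in \cite{tacas20}, the $n$-th iterate
$\vec{a}^n(\vec{x})$ is assumed to have a closed form. This serves only to write
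the results as formulas.

A formula $\psi$ over $\vec{x},n,\vec{x}'$ \emph{approximates} $\lp{\phi}$ if it
implies $\run{\phi}$ for all $\vec{x},\vec{x}'\in\ZZ^d$ and $n>0$. It is
\emph{equivalent} to $\lp{\phi}$ if the converse implication holds as well.

Whenever $\vec{x}\in\ZZ^d$ and $n>0$ are fixed, we put
$\vec{s}_j:=\vec{a}^j(\vec{x})$ and, for any guard $\chi$,
\[
  \Box\chi \quad:\Longleftrightarrow\quad
  \chi\text{ is true in each of }\vec{s}_0,\dots,\vec{s}_{n-1}.
\]
The states $\vec{s}_j$ do not depend on the guard. Thus $\Box\chi$ holds iff
$\Box C$ holds for every clause $C\in\chi$, and the definition of
$\longrightarrow$ unfolds to
\begin{equation}\label{eq:run}\tag{run}
  \run{\chi}\quad\Longleftrightarrow\quad \vec{x}'=\vec{s}_n\ \land\ \Box\chi .
\end{equation}

\section{The Calculus and Its Correctness}\label{sec:calculus}

The calculus is parametric in the techniques that perform its steps.

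\begin{definition}[Conditional Acceleration \cite{tacas20}]\label{def:cond}
A \emph{conditional acceleration technique} is a partial function $\accel$ that
takes a loop and a guard and returns a formula over $\vec{x},n,\vec{x}'$.
Consider the implications
\begin{align*}
  \run{\check\phi}\ \land\ \psi &\implies \run{\chi},\\
  \run{\chi\land\check\phi} &\implies \psi .
\end{align*}
The technique is \emph{sound} if the first one holds whenever
$\accel(\lp{\chi},\check\phi)=\psi$, for all $\vec{x},\vec{x}'\in\ZZ^d$ and
$n>0$. It is \emph{exact} if both do.
\end{definition}

By \eqref{eq:run}, both implications are vacuous unless $\vec{x}'=\vec{s}_n$,
and in that case they read
\begin{align}
  \Box\check\phi\land\psi &\implies \Box\chi, \label{eq:S}\tag{sound}\\
  \Box\check\phi\land\Box\chi &\implies \psi. \label{eq:E}\tag{exact}
\end{align}

\begin{definition}[Acceleration Calculus \cite{tacas20}]\label{def:calculus}
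Let $\accel$ be a sound conditional acceleration technique, let
$\emptyset\neq\chi\subseteq\hat\phi$, and let
$\accel(\lp{\chi},\check\phi)=\psi'$. Then there is a step
\[
  \prob{\psi}{\check\phi}{\hat\phi}\ \leadsto\
  \prob{\psi\cup\psi'}{\check\phi\cup\chi}{\hat\phi\setminus\chi}.
\]
The step is \emph{exact} if $\accel$ is exact.
\end{definition}

So $\psi$ collects the output, $\check\phi$ the clauses that have been treated,
and $\hat\phi$ the clauses that are pending. Every step shrinks the finite set
$\hat\phi$, so $\leadsto$ terminates. The main theorem of \cite{tacas20} is the
following.

\begin{theorem}[Correctness of $\leadsto$ {\cite[Thm.~5]{tacas20}}]\label{thm:main}
If
\[
  \prob{\vec{x}'=\vec{a}^n(\vec{x})}{\top}{\phi}\ \leadsto^*\
  \prob{\psi}{\check\phi}{\top},
\]
then $\psi$ approximates $\lp{\phi}$. If all steps are exact, then $\psi$ is
equivalent to $\lp{\phi}$.
\end{theorem}

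\begin{proof}
Say that step $i$ treats $\chi_i$ and outputs $\psi_i$. Then
$\phi=\bigwedge_i\chi_i$, and $\psi$ is
$\vec{x}'=\vec{a}^n(\vec{x})\land\bigwedge_i\psi_i$. Fix $\vec{x}$ and $n>0$.
Both $\psi$ and $\run{\phi}$ require $\vec{x}'=\vec{s}_n$, so assume this. By
\eqref{eq:run}, we have to compare $\psi$ with $\Box\phi$.

If $\Box\phi$ is false, take the first step $i$ for which $\Box\chi_i$ is false.
All clauses treated earlier satisfy $\Box$, so $\psi_i$ is false by
\eqref{eq:S}.

If $\Box\phi$ is true and all steps are exact, then all clauses satisfy $\Box$,
so every $\psi_i$ is true by \eqref{eq:E}. \qed
\end{proof}

The order of the steps enters only through the word ``first''.
Ex.~\ref{ex:order} below shows that this one use cannot be avoided.

\section{Conditional Acceleration Techniques}\label{sec:cond}

Each technique in this section and the next has a \emph{premise}, which must be
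valid for all $\vec{x}\in\ZZ^d$, and a \emph{result} $\theta$. It is defined on
the arguments that satisfy the premise, by
\[
  (\lp{\chi},\check\phi)\ \mapsto\ \vec{x}'=\vec{a}^n(\vec{x})\land\theta .
\]
To prove soundness, we fix $\vec{x}$ and $n>0$, \emph{assume $\Box\check\phi$
and $\theta$, and show $\Box\chi$}. In particular, the conjunct $\check\phi$ of
the premise is true in $\vec{s}_0,\dots,\vec{s}_{n-1}$. For exactness, it then
suffices that $\Box\chi$ implies $\theta$.

\begin{theorem}[Monotonic Increase and Decrease
{\cite[Thms.~8 and~7]{tacas20}}]\label{thm:mono}
The following two techniques are exact:
\[
\begin{array}{l@{\quad}l@{\qquad}l}
 &\text{premise}&\text{result }\theta\\[2pt]
 \text{(a)}&\check\phi(\vec{x})\land\chi(\vec{x})\implies\chi(\vec{a}(\vec{x}))
   &\chi(\vec{x})\\[2pt]
 \text{(b)}&\check\phi(\vec{x})\land\chi(\vec{a}(\vec{x}))\implies\chi(\vec{x})
   &\chi(\vec{a}^{n-1}(\vec{x}))
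\end{array}
\]
\end{theorem}

\begin{proof}
Suppose that $\chi(\vec{s}_j)$ is false for some $j\in[0,n-1]$. For (a), take
the first such $j$. Then $j>0$ by $\theta$, and $\vec{s}_{j-1}$ refutes the
premise. For (b), take the last such $j$. Then $j<n-1$ by $\theta$, and
$\vec{s}_j$ refutes the premise. In both cases, $\Box\chi$ implies $\theta$.
\qed
\end{proof}

\begin{example}\label{ex:order}
In the loop $\While{x>0\land 2x>0}{x\leftarrow x+1}$, each clause satisfies
premise (b) if the other clause serves as $\check\phi$. Letting the two steps
rely on each other would give $x'=x+n\land x+n-1>0\land 2(x+n-1)>0$. This is
true for $x=0$ and $n=x'=2$, although the loop cannot start from $x=0$.
\end{example}

The next technique bounds the number of iterations from below by a function that
drops by at most $1$ per iteration.

\begin{theorem}[Metering Functions {\cite[Thm.~9]{tacas20}}]\label{thm:meter}
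Let $\mf:\ZZ^d\to\QQ$. The technique with the two premises
\begin{align*}
  \check\phi(\vec{x})\land\chi(\vec{x})
    &\implies \mf(\vec{x})-\mf(\vec{a}(\vec{x}))\le 1,\\
  \check\phi(\vec{x})\land\neg\chi(\vec{x}) &\implies \mf(\vec{x})\le 0
\end{align*}
and the result $\chi(\vec{x})\land n<\mf(\vec{x})+1$ is sound.
\end{theorem}

\begin{proof}
Suppose that $j\in[0,n-1]$ is the first index where $\chi(\vec{s}_j)$ is false.
The first premise at $\vec{s}_0,\dots,\vec{s}_{j-1}$ and the second at
$\vec{s}_j$ give $\mf(\vec{s}_0)\le j+\mf(\vec{s}_j)\le n-1$, contrary to
$\theta$. \qed
\end{proof}

The proof does not use the conjunct $\chi(\vec{x})$ of the result. That it can
be omitted was noticed in \cite{sttt22}.

\section{Acceleration via Eventual Monotonicity}\label{sec:eventual}

We turn to the two techniques that originate in \cite{tacas20}. Throughout, let
$\chi\equiv\bigwedge_{i=1}^k C_i$, where each clause $C_i$ has an inequation
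$e_i(\vec{x})>0$ among its disjuncts. The premises are required for all
$i\in[1,k]$.

\subsection{Eventual Decrease}

The first technique is aimed at loops such as the following one from
\cite{tacas20}:
\[
  \While{x_1>0}{(x_1,x_2)\leftarrow(x_1+x_2,\ x_2-1)}.
\]
Here $x_1$ may rise and then fall, but it is enough to test the guard before the
first and before the last iteration. The reason is a minimum principle.

\begin{theorem}[Eventual Decrease {\cite[Thm.~11]{tacas20}}]\label{thm:evdec}
The technique with the premise
\[
  \check\phi(\vec{x})\land e_i(\vec{x})\ge e_i(\vec{a}(\vec{x}))
  \implies e_i(\vec{a}(\vec{x}))\ge e_i(\vec{a}^2(\vec{x}))
\]
and the result
$\bigwedge_{i=1}^k\bigl(e_i(\vec{x})>0\land e_i(\vec{a}^{n-1}(\vec{x}))>0\bigr)$
is sound. It is exact if $C_i\equiv e_i>0$ for all $i$.
\end{theorem}

\begin{proof}
Fix $i$, put $v_j:=e_i(\vec{s}_j)$, and let $j$ be the last position at which
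$v_0,\dots,v_{n-1}$ attains its minimum. If $0<j<n-1$, then
$v_{j-1}\ge v_j<v_{j+1}$, so $\vec{s}_{j-1}$ refutes the premise. Hence the
minimum is $v_0$ or $v_{n-1}$. It is positive by $\theta$, which gives
$\Box C_i$. If $C_i\equiv e_i>0$ for all $i$, then $\Box\chi$ implies $\theta$.
\qed
\end{proof}

Taking the \emph{last} minimum is what deals with plateaus. In the sequence
$2,1,1,2$, the premise is refuted by the triple $1,1,2$, but not by the triple
$2,1,1$.

\subsection{Eventual Increase}

The second technique is monotonic increase applied to a stronger guard.

\begin{theorem}[Eventual Increase {\cite[Thm.~13]{tacas20}}]\label{thm:evinc}
The technique with the premise
\[
  \check\phi(\vec{x})\land e_i(\vec{x})\le e_i(\vec{a}(\vec{x}))
  \implies e_i(\vec{a}(\vec{x}))\le e_i(\vec{a}^2(\vec{x}))
\]
and the result $\bigwedge_{i=1}^k 0<e_i(\vec{x})\le e_i(\vec{a}(\vec{x}))$ is
sound.
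\end{theorem}

\begin{proof}
By the premise, $\check\phi(\vec{x})\land\theta(\vec{x})$ implies
$\theta(\vec{a}(\vec{x}))$. So Thm.~\ref{thm:mono}(a), applied to the guard
$\theta$, gives $\Box\theta$. As $\theta$ implies $\chi$, we get $\Box\chi$.
\qed
\end{proof}

\begin{remark}
The unconditional techniques \cite[Thms.~1, 2, 4, 10, 12]{tacas20} are the case
$\check\phi=\top$ of Thms.~\ref{thm:mono}--\ref{thm:evinc}. Acceleration via
monotonicity \cite[Thm.~3]{tacas20}, which splits the guard into
$\phi_1\land\phi_2\land\phi_3$, follows from parts (a), (b), and (a) of
Thm.~\ref{thm:mono}. They yield $\Box\phi_1$, $\Box\phi_2$, and $\Box\phi_3$ in
turn, with $\check\phi=\top$, $\phi_1$, and $\phi_1\land\phi_2$.
\end{remark}

\section{Related Work}\label{sec:related}

The calculus, the conditional techniques, and eventual monotonicity are due to
Frohn~\cite{tacas20}. The underlying unconditional techniques include monotonic
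decrease \cite{kroening15}, metering functions \cite{ijcar16}, and acceleration
via monotonicity \cite{fmcad19}. Table~\ref{tab:compare} compares our arguments
with the proofs in the full version of \cite{tacas20}.

\begin{table}[ht]
\centering
\begin{tabular}{l|p{0.47\textwidth}|l}
 result & proof in \cite{tacas20} & proof here\\ \hline\hline
 Thm.~\ref{thm:main} & two invariants and a preservation lemma, iterated along
   the derivation & first violated step\\ \hline
 Thm.~\ref{thm:mono} & two inductions on the length of the run
   & first/last violation\\ \hline
 Thm.~\ref{thm:meter} & induction on the length of the run, with a telescoping
   sum in the induction step & the sum alone\\ \hline
 Thm.~\ref{thm:evdec} & first maximum, backward induction to its left, forward
   induction to its right & last minimum\\ \hline
 Thm.~\ref{thm:evinc} & separate induction
   & instance of Thm.~\ref{thm:mono}(a)\\ \hline
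\end{tabular}
\smallskip
\caption{The original proofs and the present ones}\label{tab:compare}
\end{table}

Choosing a first violation is, of course, a use of well-ordering, and the
earlier proof of Thm.~\ref{thm:main} was not long. What is saved there is the
analysis of the intermediate stages: we never ask which loop a partial output
describes, and the converse implication needed for exactness requires no
induction at all. The largest saving is in Thm.~\ref{thm:evdec}. Its original
proof also starts from an extremal position, but goes on to show that the whole
sequence rises up to its maximum and falls afterwards. The minimum requires just
one instance of the premise.

Frohn and Fuhs~\cite{sttt22} extend the calculus to non-termination proofs. They
derive Thm.~\ref{thm:main} from the same preservation lemma as \cite{tacas20}.
Frohn and Giesl~\cite{ijcar22} define soundness by quantifying over the first $n$
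states, so \eqref{eq:S} is their formulation. They do not define exactness in
this form, and they refer to \cite{tacas20,sttt22} for the soundness proofs.
Their recent work on arrays \cite{arrays26} uses the calculus as a subroutine.
We are not aware of a published proof that is shorter than the one given here.

The tools we use are classical. Inspecting an extremum, with ties broken towards
one side, is the usual way to prove a discrete maximum principle. Testing a guard
only at the two ends of a run is familiar from the acceleration of translations
with convex guards, see, e.g.,~\cite{gonnord06}.

\section{Conclusion}\label{sec:conclusion}

We have proved the correctness of modular loop acceleration
(Sec.~\ref{sec:calculus}) and of its five conditional techniques
(Secs.~\ref{sec:cond} and~\ref{sec:eventual}) by examining single positions in a
derivation or a run. The arguments use that the update is a function, through
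\eqref{eq:run}, but never that states are vectors of integers. Hence they apply
unchanged to deterministic loops over any state space.

\end{document}
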